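\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cX}{{\cal X}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofof}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Positive real effective diffusivities: A resolution of the inverse problem for steady incompressible flows}
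\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Avellaneda and Majda showed that the effective diffusivity of a steady incompressible flow, viewed as a function of the molecular diffusivity $\ka$, is the Stieltjes transform of a positive measure. We address the converse question: which functions come from flows? In every dimension $d\geq2$, a matrix function $\sigma(\ka)$ is a locally uniform limit of effective matrices of smooth periodic flows if and only if $\sigma(\ka)-\ka I$ is {\it positive real}. Any finite set of strictly compatible data is matched exactly by a smooth flow. In particular, the Pad\'e bounds of all orders are optimal. For $d\geq3$, a single smooth flow reproduces $d$ prescribed Stieltjes functions on the diagonal, with arbitrarily small relative error on the whole range $0<\ka<\infty$. The relative error tends to zero with $\ka$ when the prescribed enhancement factors are unbounded. This classifies the isotropic enhancement rates of smooth steady flows in these dimensions. No cell problem is solved along the way. All errors are read off a selfdual functional whose minimum is known to be zero.

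\tableofcontents

\section{Introduction}

A passive scalar carried by a steady flow satisfies the {\it advection-diffusion equation}
\begin{equation}\label{ad}
\frac{\partial T}{\partial t}+u\cdot\nabla T=\ka\Delta T\quad\hbox{on }\R^d .
\end{equation}
Here $\ka>0$, and by a {\it flow} we always mean a $C^\infty$ divergence free vector field $u$ of mean zero on $\T^d=\R^d/\Z^d$. On large scales, (\ref{ad}) behaves like a heat equation with a symmetric matrix $D_u(\ka)$, the {\it effective diffusivity}. This is the symmetric part of an {\it effective matrix} $\sigma_u(\ka)$, whose skew part is the analogue of a Hall conductivity.

The dependence on $\ka$ has a rigid structure. Avellaneda and Majda \cite{AM1,AM2} proved that in each unit direction $\xi$,
\begin{equation}\label{stieltjes}
\xi\cdot D_u(\ka)\xi=\ka+\int_{[0,\infty)}\frac{\ka}{\ka^2+\tau^2}\,d\mu(\tau)
\end{equation}
for some finite positive measure $\mu$; see also \cite{BGW,MK,Mur}. The even moments of $\mu$ are, up to sign, the coefficients of the expansion at small P\'eclet number. Finitely many of them therefore give a pair of Pad\'e bounds valid at every P\'eclet number. Formula (\ref{stieltjes}) also confines the diffusivity between the orders $\ka$ and $1/\ka$ as $\ka\to0$.

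These consequences use nothing about $\mu$ except its positivity. One is thus led to the {\it inverse problem}: are there further constraints, or does every measure come from flows, at least approximately? Flows attaining the simplest bounds are given in \cite{AM2}. The behaviour as $\ka\to0$ is also known in a number of geometries: order $1/\ka$ along shears and open channels, order $\ka$ for separated vortices, and order $\sqrt\ka$ for cellular flows (\cite{Ch,FP,Ko,NPR}). To our knowledge, neither the set of attainable functions nor the set of attainable rates has been determined.

The corresponding question for the conductivity of two-phase composites has a long history. In the plane, Milton realized the admissible rational functions by hierarchical microstructures (see \cite{Mi1} and \cite[Chapter 18]{Mi2}). In three dimensions there are constraints beyond positivity, such as the phase interchange inequality (see \cite{Mi2}). Flows differ from such composites in that the symmetric part of the coefficient is frozen at $\ka I$, and the whole design must be carried by the skew part.

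In this paper we show that this is enough freedom. We prove the following.
\begin{itemize}
\item For $d\geq2$, the locally uniform limits of the functions $\sigma_u(\ka)-\ka I$ are exactly the positive real matrix functions (Theorem \ref{main1}). This describes the full matrix, skew part included.
\item Finitely many values and perturbation coefficients can be matched exactly by one flow, whenever they lie in the relative interior of the set allowed by positivity (Theorem \ref{main2}). Hence no Pad\'e bound can be improved, even when all the data are isotropic (Corollary \ref{pade}).
\item For $d\geq3$, one flow can follow prescribed functions of the form (\ref{stieltjes}) in the $d$ coordinate directions, uniformly in $\ka\in(0,\infty)$ (Theorem \ref{main3}). Up to constants, the isotropic rates of smooth steady flows are then exactly the functions $\phi$ such that $\phi(\ka)/\ka$ is nonincreasing and $\ka\phi(\ka)$ is nondecreasing (Corollary \ref{rates}).
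\end{itemize}

The method is to guess both the gradient and the flux, and then to test the guess. The cell problem is not self-adjoint, and it is not the Euler--Lagrange equation of the Dirichlet energy. Its solutions are, however, the zeros of a nonnegative convex functional. The value of that functional on a trial pair bounds the error in the effective matrix, measured in the norm given by $D_u(\ka)$ itself. The bound contains no constant depending on $\ka$ or on the size of the flow. This is what allows us to control infinitely many scales at all P\'eclet numbers at once.

We set up this estimate in Section 2. In Section 3 we show that the attainable functions are stable under lamination and coating. In Section 4 we show that each pair of coatings removes two states from a rational positive real function, and we deduce the first two results. Section 5 is independent of Sections 3 and 4. It proves the third result by assembling thin helical tubes.

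\section{Basic variational properties of effective matrices}

Integrals are over $\T^d$ unless otherwise indicated. For a matrix field $H$ we write $(\dv H)_j=\sum_l\partial_lH_{jl}$. Every smooth divergence free field $u$ of mean zero equals $\dv H$ for a smooth skew-symmetric $H$ of mean zero, for example
\begin{equation}\label{stream}
H_{jl}=\Delta^{-1}(\partial_lu_j-\partial_ju_l).
\end{equation}
Equation (\ref{ad}) then reads $\partial_tT=\dv((\ka I+H)\nabla T)$. We call any smooth periodic skew-symmetric $H$ a {\it stream matrix}, and we denote its mean by $\bar H$.

\begin{definition}\rm
Let $H$ be a stream matrix and $\ka>0$. For $\xi\in\R^d$, let $w_\xi$ be the periodic solution of mean zero of
\[
\dv\big((\ka I+H)(\xi+\nabla w_\xi)\big)=0 .
\]
Set $\sigma_H(\ka)\xi=\int(\ka I+H)(\xi+\nabla w_\xi)$, and let $D_H(\ka)$ be the symmetric part of $\sigma_H(\ka)$. For the flow $u=\dv H$, set
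\[
\sigma_u=\sigma_H-\bar H,\qquad F_u(\ka)=\sigma_u(\ka)-\ka I,\qquad D_u=D_H .
\]
\end{definition}

The cell problem involves $H$ only through $u$, and so does $\int H\nabla w_\xi=-\int w_\xi\,u$. Hence $\sigma_u$ does not depend on the choice of $H$.

\begin{definition}\rm
Let $\Pi=\{\ka\in\C;\ \re\ka>0\}$.\\
(1) A function $F:\Pi\to\C^{d\times d}$ is {\it positive real} if it is holomorphic, is real for $\ka>0$, and satisfies $F+F^*\geq0$ on $\Pi$.\\
(2) We denote by $\cC$ the convex cone of functions
\begin{equation}\label{cone}
F(\ka)=\int_\R\frac{dM(\tau)}{\ka+i\tau},
\end{equation}
where $M$ is a compactly supported measure with values in the nonnegative Hermitian matrices, and $M(-S)=\overline{M(S)}$ for all Borel sets $S$.
\end{definition}

Elements of $\cC$ are positive real and holomorphic near infinity. The following is the representation of \cite{AM2}, written for the full matrix.

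\begin{proposition}\label{rep}
For every flow $u=\dv H$, we have $F_u\in\cC$, with $M$ supported in $[-\|H\|_\infty,\|H\|_\infty]$ and $M(\R)\leq\|H\|_\infty^2I$. Moreover $\sigma_{-H}=\sigma_H^T$, and $\sigma_H$ depends continuously on $H$ for the uniform norm.
\end{proposition}

\proofof Let $P$ be the orthogonal projection of $L^2(\T^d;\R^d)$ onto the space $\cE$ of gradients of periodic functions. The operator $A=PHP$ is skew-adjoint on $\cE$. With $B\xi=PH\xi$, the cell problem is $(\ka+A)\nabla w_\xi=-B\xi$. Since $\eta\cdot\int H\nabla w_\xi=-\langle B\eta,\nabla w_\xi\rangle$, we get
\begin{equation}\label{state}
\sigma_H(\ka)=\ka I+\bar H+B^*(\ka+A)^{-1}B .
\end{equation}
All the claims follow from this formula and the spectral theorem for $A$. \done

For real $\xi$ the measure $\xi\cdot M\xi$ is even, which gives (\ref{stieltjes}).

Say that $(E,J)$ is a {\it trial pair with means $(\xi,j)$} if $E\in\xi+\cE$ and if $J\in L^2(\T^d;\R^d)$ is divergence free with mean $j$. Then $\int E\cdot J=\xi\cdot j$. Let $\varphi(p)=\frac\ka2|p|^2$, let $\varphi^*$ be its Legendre transform, and consider
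\begin{equation}\label{functional}
I_H(E,J)=\int\big\{\varphi(E)+\varphi^*(J-HE)\big\}-\xi\cdot j
=\frac1{2\ka}\int|J-(\ka I+H)E|^2 .
\end{equation}
The second equality uses $E\cdot HE=0$. For fixed $\xi$, the minimum of $I_H$ is zero, and it is attained at the solution of the cell problem. This is the selfdual formulation of the Lax--Milgram theorem of Ghoussoub \cite{G}, applied to the cell problem. Closely related principles appear in \cite{CG,FP}, and selfdual functionals are used for homogenization in \cite{GMZ,ArM}. We need the following quantitative consequence.

\begin{proposition}\label{test}
For every trial pair $(E,J)$ with means $(\xi,j)$ and every $\eta\in\R^d$,
\begin{equation}\label{est}
|\eta\cdot(j-\sigma_H(\ka)\xi)|^2\leq2\,I_H(E,J)\ \eta\cdot D_H(\ka)\eta .
\end{equation}
In particular, if $q>0$, $\xi\cdot j=q$ and $2I_H(E,J)\leq\eps^2q$, then
\begin{equation}\label{logest}
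e^{-\eps}q\leq\xi\cdot D_H(\ka)\xi\leq e^{\eps}q .
\end{equation}
\end{proposition}

\proofof Let $E'\in\eta+\cE$ solve the cell problem for $-H$. The field $(\ka I-H)E'$ is divergence free with mean $\sigma_H^T\eta$. Pairing it with $E'$ and with $E$ gives
\[
\ka\int|E'|^2=\eta\cdot D_H\eta,\qquad\int E'\cdot(\ka I+H)E=\eta\cdot\sigma_H\xi .
\]
Therefore $\eta\cdot(j-\sigma_H\xi)=\int E'\cdot(J-(\ka I+H)E)$, and (\ref{est}) follows from the Cauchy--Schwarz inequality.

For the second claim, take $\eta=\xi$ and write $\xi\cdot D_H\xi=e^sq$. Then (\ref{est}) says $|2\sinh(s/2)|\leq\eps$, so that $|s|\leq\eps$. \done

\section{Permanence properties of attainable functions}

We want to keep track of the values of $\sigma_H$ and of its expansion at infinity. Let $\cX$ be the space of pairs consisting of a holomorphic matrix function on $\Pi$ and a formal series $\ka I+\sum_{n\geq0}F_n\ka^{-n}$. We give it the metrizable topology of locally uniform convergence of the functions together with convergence of each coefficient. A function that is holomorphic on $\Pi$ and has a convergent expansion of this form at infinity is regarded as an element of $\cX$. Algebraic operations act on both components.

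\begin{definition}\rm
The set $\cG$ of {\it attainable functions} is the closure in $\cX$ of the set of all $\sigma_H$.
\end{definition}

If $\sigma\in\cG$, then $\sigma-\ka I$ is positive real. Constant stream matrices show that $\ka I+K\in\cG$ for every real skew-symmetric $K$.

\subsection*{Lamination}

Let $H_0,\dots,H_n$ be stream matrices, with effective matrices $\sigma_0,\dots,\sigma_n$. Let $\nu\in\Z^d\setminus\{0\}$, and let $\theta=(\theta_0,\dots,\theta_n)$ be a probability vector. For $\ka>0$ and $\xi\in\R^d$, there are unique numbers $t_i$ such that
\begin{equation}\label{lam}
E_i=\xi+t_i\nu,\qquad\sum_i\theta_it_i=0,\qquad\nu\cdot\sigma_iE_i\hbox{ is independent of }i .
\end{equation}
Indeed, with $s_i=\nu\cdot\sigma_i\nu>0$, they are
\begin{equation}\label{ti}
t_i=\frac1{s_i}\sum_l\omega_l\ \nu\cdot(\sigma_l-\sigma_i)\xi,\qquad\omega_l=\frac{\theta_l/s_l}{\sum_p\theta_p/s_p}.
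\end{equation}
The {\it laminate} $L_\theta$ is defined by $L_\theta\xi=\sum_i\theta_i\sigma_iE_i$. This is the classical formula (\cite{Ta,Mi2}). We include a proof of the version that we need.

\begin{proposition}\label{laminate}
There are stream matrices $H^{m,\theta}$, depending continuously on $\theta$ in the uniform norm for each integer $m\geq1$, such that $\sigma_{H^{m,\theta}}\to L_\theta$ in $\cX$ as $m\to\infty$, uniformly in $\theta$.
\end{proposition}

\proofof Divide $\R/\Z$ into consecutive intervals of lengths $\theta_i$. Let $\chi_i(x)$ and $\zeta_i(x)$ be, respectively, the indicator function of the $i$-th interval and its mollification at scale $1/m$, both evaluated at $x\cdot\nu$. Put
\[
H^{m,\theta}(x)=\sum_i\zeta_i(x)H_i(mx).
\]
Fix $\ka>0$ and $\xi$. Let $w_i$ be the solution of the cell problem for $H_i$ with mean gradient $E_i$. By (\ref{stream}), there is a smooth skew-symmetric $\Sigma_i$ with
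\[
(\ka I+H_i)(E_i+\nabla w_i)=\sigma_iE_i+\dv\Sigma_i .
\]
In view of (\ref{lam}), the fields
\[
E=\sum_i\Big\{\chi_iE_i+\frac1m\nabla\big(\zeta_i\,w_i(m\,\cdot)\big)\Big\},\qquad
J=\sum_i\Big\{\chi_i\sigma_iE_i+\frac1m\dv\big(\zeta_i\,\Sigma_i(m\,\cdot)\big)\Big\}
\]
form a trial pair with means $(\xi,L_\theta\xi)$. They are bounded uniformly in $m$ and $\theta$, since $|\nabla\zeta_i|\leq Cm$. Outside a neighbourhood of the interfaces of measure $O(1/m)$, they satisfy $J=(\ka I+H^{m,\theta})E$. The functional (\ref{functional}) is therefore $O(1/m)$.

The matrices $H^{m,\theta}$ are bounded by $R=\max_i\|H_i\|_\infty$, so their effective diffusivities at $\ka$ are bounded by $\ka+R^2/\ka$. Proposition \ref{test} gives $\sigma_{H^{m,\theta}}(\ka)=L_\theta(\ka)+O(m^{-1/2})$, uniformly in $\theta$.

Finally, by Proposition \ref{rep}, the functions $\sigma_{H^{m,\theta}}-\ka I$ are holomorphic and locally uniformly bounded on the complement of $[-iR,iR]$ in the Riemann sphere. Vitali's theorem, applied along any convergent sequence $\theta_m$, upgrades the convergence to convergence in $\cX$, uniformly in $\theta$. \done

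\subsection*{Coating}

We now laminate repeatedly with fluid at rest, that is, with a constant stream matrix $K$. The outcome is an instance of Tartar's formula for sequential laminates \cite{Ta}. The point here is that $K$ drops out of the normal conductivity, which equals $\ka$ in every direction.

\begin{proposition}\label{coating}
Let $K$ be real and skew-symmetric, and suppose that $\ka I+K+F_c\in\cG$. Let $\rho$ be a real nonnegative symmetric matrix, and put $t=1+\tr\rho$. Then the relation
\begin{equation}\label{coat}
t\,F\xi=F_c\Big(\xi-\frac1\ka\,\rho F\xi\Big)\qquad(\xi\in\R^d)
\end{equation}
determines $F$ uniquely, and $\ka I+K+F\in\cG$.
\end{proposition}

\proofof We first check uniqueness. Suppose that $\ka>0$ and $tj=-\ka^{-1}F_c\rho j$. Then $t\,j\cdot\rho j=-\ka^{-1}\rho j\cdot F_c\rho j\leq0$. Hence $\rho j=0$, and then $j=0$. Values on the positive axis determine a holomorphic function. For formal series, $tI+\ka^{-1}F_c\rho$ has the invertible constant term $tI$.

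Suppose now that $\rho=\lambda\nu\nu^T$, where $\lambda>0$ and $\nu$ is a unit vector parallel to an integer vector, and that $\ka I+K+F_c$ is the effective matrix of a stream matrix. Laminate it in proportion $1/t$ with $\ka I+K$, using the normal $\nu$. Let $E_c$ and $E_c+s\nu$ be the two fields in (\ref{lam}). Since $\nu\cdot K\nu=0$, continuity of the normal flux gives $\ka s=\nu\cdot F_cE_c$. The mean field is $\xi=E_c+(\lambda/t)s\nu$, and the mean flux is $(\ka I+K)\xi+j$ with $j=F_cE_c/t$. Thus $E_c=\xi-\ka^{-1}\rho j$, which is (\ref{coat}). Proposition \ref{laminate} gives the claim in this case.

The solution of (\ref{coat}) is $F=(tI+\ka^{-1}F_c\rho)^{-1}F_c$. For $\rho=\lambda\nu\nu^T$, the determinant of the matrix being inverted is $t^{d-1}\ka^{-1}(t\ka+\lambda\,\nu\cdot F_c\nu)$. It does not vanish on $\Pi$, because $F_c$ is positive real. So $F$ depends continuously on $(\nu,F_c)$, and the claim extends to all unit vectors $\nu$ and all elements of $\cG$.

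Finally, apply (\ref{coat}) first with $(\rho_1,t_1)$ and then with $(\rho_2,t_2)$. The result satisfies (\ref{coat}) with $\rho=\rho_2+t_2\rho_1$ and $t=t_1t_2=1+\tr\rho$. Induction on the rank of $\rho$ completes the proof. \done

\section{Realization of positive real functions in every dimension}

Throughout this section, $d\geq2$.

\subsection{Rational functions}

Formula (\ref{state}) has the form of the impedance of a lossless network with state operator $A$. We show that every finite dimensional system of this form is attainable. The reduction is in the spirit of Cauer's ladder synthesis of networks (see \cite{AV}): we subtract the value at $\ka=0$ and then extract a pole from the inverse.

\begin{proposition}\label{rational}
Let $n$ be even. Let $A$ and $K_\infty$ be real skew-symmetric matrices of sizes $n$ and $d$, and let $B$ be a real $n\times d$ matrix. Then
\[
\sigma(\ka)=\ka I+K_\infty+B^T(\ka+A)^{-1}B
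\]
belongs to $\cG$.
\end{proposition}

\proofof We use induction on $n$. The case $n=0$ corresponds to a constant stream matrix. Let $n\geq2$. The set $\cG$ is closed, and $\sigma\in\cX$ depends continuously on $(A,B)$. Since $n$ is even and $d\geq2$, we may therefore assume that $A$ is invertible and that $B$ has rank at least two. Put
\[
C=A^{-1}B,\qquad K=K_\infty+B^TA^{-1}B,\qquad F=\sigma-\ka I-K .
\]
The matrix $K$ is skew-symmetric. Since $C^T=-B^TA^{-1}$, the resolvent identity gives
\begin{equation}\label{Fform}
F(\ka)=\ka\,C^T(\ka+A)^{-1}B .
\end{equation}
Choose $\nu_1,\nu_2\in\R^d$ such that $C\nu_1$ and $C\nu_2$ are orthonormal, and set
\[
\rho=\nu_1\nu_1^T+\nu_2\nu_2^T,\qquad t=1+\tr\rho,\qquad Q=C\rho C^T .
\]
Then $Q$ is an orthogonal projection of rank two. On the space $W=\ker Q$, of dimension $n-2$, consider the skew-symmetric operator $A_c=(I-Q)A|_W$, and let $B_c=(I-Q)B:\R^d\to W$. Define
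\begin{equation}\label{core}
F_c(\ka)=t\,\big\{C^TAC+B_c^T(\ka+A_c)^{-1}B_c\big\}.
\end{equation}
The matrix $C^TAC$ is skew-symmetric, so the induction hypothesis gives $\ka I+K+F_c\in\cG$. By Proposition \ref{coating}, it remains to check (\ref{coat}).

Fix $\xi$, and put
\[
x=(\ka+A)^{-1}B\xi,\qquad y=(I-Q)x,\qquad\zeta=\xi-\ka^{-1}\rho F\xi .
\]
By (\ref{Fform}), $F\xi=\ka C^Tx$ and $\zeta=\xi-\rho C^Tx$. Using $B=AC$, we obtain
\[
B\zeta=B\xi-AQx=\ka x+Ay .
\]
Projecting onto $W$ gives $B_c\zeta=(\ka+A_c)y$. Applying $C^T$ instead, and using $-C^TA=B^T$, gives
\[
F\xi=\ka C^Tx=C^TAC\zeta+B^Ty=C^TAC\zeta+B_c^T(\ka+A_c)^{-1}B_c\zeta=t^{-1}F_c\zeta .
\]
This is (\ref{coat}). \done

\subsubsection*{Example 1: An isotropic resonance in the plane}
Let $d=n=2$, let $R$ be the rotation by $\pi/2$, and take $K_\infty=0$, $A=\tau R$ and $B=\sqrt c\,I$, with $c,\tau>0$. The target is
\[
\sigma(\ka)=\ka I+\frac{c}{\ka^2+\tau^2}(\ka I-\tau R).
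\]
The proof gives $K=-(c/\tau)R$, $\rho=(\tau^2/c)I$ and $K+F_c=2\tau R$. The limiting stream function thus takes only the two values $-c/\tau$ and $2\tau$, the second on the volume fraction $c/(c+2\tau^2)$.

\subsection{The closure theorem}

\begin{theorem}\label{main1}
Let $d\geq2$. A function $F:\Pi\to\C^{d\times d}$ is a locally uniform limit of functions $F_{u_m}$, where the $u_m$ are flows on $\T^d$, if and only if it is positive real. If $F\in\cC$, the flows can be chosen so that each coefficient of the expansion at infinity converges as well.
\end{theorem}

\proofof Necessity follows from Proposition \ref{rep}.

Suppose first that $F\in\cC$ and that $M$ has finite support. Diagonalizing the atoms, we write $F$ as a finite sum of terms
\[
\frac{ww^*}{\ka+i\tau}+\frac{\bar ww^T}{\ka-i\tau}=B^T(\ka+A)^{-1}B,\qquad
A=\begin{pmatrix}0&\tau\\-\tau&0\end{pmatrix},\quad B=\sqrt2\begin{pmatrix}\alpha^T\\ \beta^T\end{pmatrix},
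\]
where $w=\alpha+i\beta$ and $\tau\geq0$. Taking the direct sum of these systems, we get $\ka I+F\in\cG$ from Proposition \ref{rational}. Riemann sums in (\ref{cone}) converge in $\cX$, so $\ka I+F\in\cG$ for every $F\in\cC$. If $\sigma_{H_m}\to\ka I+F$ in $\cX$, then the constant coefficients $\bar H_m$ tend to zero. The flows $u_m=\dv H_m$ therefore satisfy the last claim.

It remains to see that $\cC$ is dense among positive real functions. By the Herglotz--Nevanlinna theorem for matrices (see \cite{GT}), every such function has the form
\[
F(\ka)=K+\int_{\R\cup\{\infty\}}\frac{1+i\tau\ka}{\ka+i\tau}\,dN(\tau).
\]
Here $K$ is real and skew-symmetric, $N$ is a finite nonnegative matrix measure with $N(-S)=\overline{N(S)}$, and the integrand equals $\ka$ at $\tau=\infty$. Approximate $N$ weakly by finitely supported measures on $\R$ with the same symmetry. The integrand is $i\tau+(1+\tau^2)/(\ka+i\tau)$, so $F$ is a locally uniform limit of sums of an element of $\cC$ and a real skew-symmetric constant.

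Such a constant $K$ is itself a limit of elements of $\cC$. Indeed, with $|K|=(K^TK)^{1/2}$, the atoms $M(\{\pm s\})=\frac s2(|K|\pm iK)$ are nonnegative, and they give the function
\[
\frac{s\ka|K|+s^2K}{\ka^2+s^2}\longrightarrow K\qquad\hbox{as }s\to\infty .
\]
Since $\cC$ is a convex cone, the proof is complete. \done

\subsection{Exact realization of finitely many data}

Say that $\Lambda$ is a {\it finite measurement} if $\Lambda(F)\in\R^p$ is a linear function of finitely many values $F(\ka_l)$, $\ka_l>0$, and of finitely many coefficients of the expansion of $F$ at infinity.

\begin{theorem}\label{main2}
Let $d\geq2$, and let $\Lambda$ be a finite measurement. Every point in the relative interior of the cone $\Lambda(\cC)$ equals $\Lambda(F_u)$ for some flow $u$ on $\T^d$.
\end{theorem}

\proofof Let $z$ be such a point, and let $n$ be the dimension of the span of $\Lambda(\cC)$. Choose $F^0,\dots,F^n\in\cC$ whose images $z_i=\Lambda(F^i)$ are the vertices of an $n$-simplex with barycentre $z$. Let $F^*$ be the average of the $F^i$. Denote by $\|F\|$ the largest of the norms of the values $F(\ka_l)$ and of the coefficients of $F$ up to the highest order involved in $\Lambda$.

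For small $h>0$, Theorem \ref{main1} gives stream matrices $H_i$ of mean zero whose effective matrices satisfy
\[
\|\sigma_i-\ka I-(1-h)F^*-hF^i\|\leq h^2 .
\]
Laminate them with the normal $\nu=e_1$ and the proportions $\theta$. Since $\sum_i\theta_it_i=0$, we have
\[
L_\theta\xi-\sum_i\theta_i\sigma_i\xi=\sum_i\theta_it_i(\sigma_i-\sigma_0)e_1 .
\]
All the differences $\sigma_l-\sigma_i$ are $O(h)$, and hence so are the $t_i$, by (\ref{ti}). This holds at each $\ka_l$. It also holds for the coefficients, because $\ka/s_i$ and $\omega_l$ are power series in $1/\ka$ whose coefficients are polynomials in $\theta$ and in the coefficients of the $\sigma_p$. Therefore $\|L_\theta-\sum_i\theta_i\sigma_i\|\leq Ch^2$, with $C$ independent of $h$ and $\theta$.

Let $u_\theta=\dv H^{m,\theta}$ be given by Proposition \ref{laminate}. The constant coefficient of $L_\theta$ vanishes, so the means of $H^{m,\theta}$ tend to zero uniformly in $\theta$. Fixing $m$ large enough, we obtain
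\[
\Lambda(F_{u_\theta})=z+h\Big(\sum_i\theta_iz_i-z\Big)+e(\theta),\qquad|e(\theta)|\leq C'h^2 .
\]
The function $e$ is continuous. It takes values in the span of $\Lambda(\cC)$, since $F_{u_\theta}\in\cC$. For small $h$, the map $\sum_i\theta_iz_i\mapsto z-e(\theta)/h$ sends the simplex into itself. At a fixed point, which exists by Brouwer's theorem, we have $\Lambda(F_{u_\theta})=z$. \done

\subsubsection*{Example 2: Optimality of the Pad\'e bounds}
Fix $N\geq1$ and $\ka_0>0$. Let $a=(a_0,\dots,a_{N-1})$ be an interior point of the cone of moment vectors $(\int\tau^{2n}d\mu)_{n<N}$, where $\mu$ ranges over the compactly supported positive measures on $[0,\infty)$. Let $D_-$ and $D_+$ be the infimum and the supremum of the right side of (\ref{stieltjes}) at $\ka_0$, over all such measures with moments $a$. By the classical theory of Stieltjes series \cite{BG}, these are the Pad\'e bounds used in \cite{AM2}.

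\begin{corollary}\label{pade}
Let $d\geq2$. For every $v\in(D_-,D_+)$, there is a flow $u$ on $\T^d$ such that $D_u(\ka_0)=vI$ and
\[
D_u(\ka)=\Big(\ka+\sum_{n<N}(-1)^na_n\ka^{-2n-1}\Big)I+O(\ka^{-2N-1})\qquad\hbox{as }\ka\to\infty .
\]
\end{corollary}

\proofof By (\ref{state}), the coefficients of even order of $F_u$ are skew-symmetric and those of odd order are symmetric. Let $\Lambda(F)$ consist of $(-1)^n$ times the coefficient of $\ka^{-2n-1}$, for $n<N$, and of the symmetric part of $F(\ka_0)$. Let $\Gamma\subset\R^{N+1}$ be the corresponding cone for scalar measures. The point $\gamma=(a,v-\ka_0)$ is interior to $\Gamma$, since its projection $a$ is interior to the projection of $\Gamma$ and $v-\ka_0$ is interior to the fibre over $a$.

The cone $\Lambda(\cC)$ contains $\gamma'\otimes ee^T$ for all $\gamma'\in\Gamma$ and $e\in\R^d$. Diagonalizing a symmetric matrix $S$, we see that it contains $\gamma\otimes I+\gamma''\otimes S$ whenever $|\gamma''|\,|S|$ is small. By convexity, $\gamma\otimes I$ is an interior point, and Theorem \ref{main2} applies. \done

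\section{Smooth flows with prescribed diffusivity at all P\'eclet numbers}

Locally uniform convergence says nothing about the limit $\ka\to0$ for a fixed flow. In this section we assume $d\geq3$, and we control the whole half-line with a single flow. For a finite positive measure $\mu$ on $[0,\infty)$, write
\[
D^\mu(\ka)=\ka+\int\frac{\ka}{\ka^2+\tau^2}\,d\mu(\tau).
\]

\subsection{Helical tubes}

A shear that oscillates in time produces a term of the form $c\ka/(\ka^2+\tau^2)$ (\cite{Ze,YRG}). We obtain the same term from a steady flow in a thin tube, by letting the cross-section rotate rigidly under an axial shear.

Write points of $\R^d$ as $(y,z)\in\R^{d-1}\times\R$, let $e$ be the unit vector along $z$, and let $B_r$ be the ball of radius $r$ in $\R^{d-1}$. In this subsection, all fields are independent of $z$, and integrals and $L^2$ norms are taken in $y$.

\begin{lemma}\label{tube}
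There are constants $k_0\geq1$, $C$ and $C_l$ $(l\geq0)$, depending only on $d$, with the following property. Let $k\geq k_0$, $0<r\leq1$, $c\geq0$ and $\tau\geq0$. Then there is a smooth skew-symmetric matrix field $H(y)$, supported in $B_{2r}$, with
\begin{equation}\label{smooth}
\|H\|_{C^l}\leq C_l\,(k/r)^{l+d}(\sqrt c+\tau).
\end{equation}
Moreover, for each $\ka>0$, there are a smooth function $w(y)$ and a smooth divergence free field $V(y)$, both supported in $B_r$, such that
\begin{equation}\label{tubeest}
\int V=f\,e,\qquad\frac1\ka\int|\ka\nabla w+H(e+\nabla w)-V|^2\leq\delta^2f,\qquad\hbox{where }f=\frac{c\ka}{\ka^2+\tau^2}.
\end{equation}
Here $\delta=C/k$ if $\tau>0$, and $\delta=0$ if $\tau=0$.
\end{lemma}

\proofof Let $(\varrho,\vartheta)$ be polar coordinates in the plane $(y_1,y_2)$. Fix a nonzero complex function $Z\in C_c^\infty(B_1\setminus\{\varrho=0\})$ with $\partial_\vartheta Z=iZ$. Put
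\[
G(y)=Z(y/r)\,e^{ik\varrho/r},\qquad g=-\Delta G,\qquad\lambda=k^2/r^2 .
\]
Then $\partial_\vartheta G=iG$ and $\partial_\vartheta g=ig$. In particular, $\int g^2=0$. Since $|\nabla\varrho|=1$, the terms of order $k^2$ in $g-\lambda G$ cancel. With $m=d-1$, this gives
\[
\|g-\lambda G\|_2\leq Ck\,r^{m/2-2},\qquad\|\nabla(g-\lambda G)\|_2\leq Ck^2r^{m/2-3}.
\]
Hence, for $k\geq k_0$,
\begin{equation}\label{quasi}
\|g\|_2\geq C^{-1}k^2r^{m/2-2},\qquad\|\nabla(g-\lambda G)\|_2^2\leq Ck^{-2}\lambda\|g\|_2^2 .
\end{equation}

Suppose that $\tau>0$. Fix $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Let $R$ be the skew-symmetric matrix with $Re_1=e_2$, $Re_2=-e_1$, and vanishing on the other basis vectors. Define
\[
b=\frac{\sqrt{2\lambda c}}{\|g\|_2},\qquad h=b\,\nabla\re G,\qquad\psi=-\frac{\lambda\tau}2\,\varrho^2\chi(y/r),\qquad H=he^T-eh^T+\psi R .
\]
We have $b\leq C\sqrt c\,k^{-1}r^{1-m/2}$ and $\|G\|_{C^l}\leq C_l(k/r)^l$, and (\ref{smooth}) follows. Given $\ka>0$, put
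\[
\gamma=-\frac{b}{\lambda(\ka-i\tau)},\qquad w=\re(\gamma g),\qquad
V_\perp=\psi R\nabla w+\nabla\re(i\lambda\tau\gamma G),\qquad V=V_\perp-(h\cdot\nabla w)e .
\]
On the support of $w$, we have $\dv(\psi R\nabla w)=\lambda\tau\,\partial_\vartheta w=\re(i\lambda\tau\gamma g)$. Thus $V_\perp$ is divergence free, and so is $V$. Being divergence free and compactly supported in $y$, the field $V_\perp$ has integral zero. Moreover,
\[
-\int h\cdot\nabla w=-b\int\re g\ \re(\gamma g)=-\frac b2\,\re\gamma\,\|g\|_2^2=\frac{b^2\|g\|_2^2}{2\lambda}\,\frac\ka{\ka^2+\tau^2}=f .
\]
This proves the first part of (\ref{tubeest}).

For the second part, note that $H(e+\nabla w)=h-(h\cdot\nabla w)e+\psi R\nabla w$. By the choice of $\gamma$,
\[
\ka\nabla w+H(e+\nabla w)-V=\nabla\re\big(\ka\gamma g+bG-i\lambda\tau\gamma G\big)=\ka\,\re\big(\gamma\nabla(g-\lambda G)\big).
\]
By (\ref{quasi}), the square of its $L^2$ norm is at most
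\[
Ck^{-2}\ka^2|\gamma|^2\lambda\|g\|_2^2=2Ck^{-2}\ka f .
\]

If $\tau=0$, take $\psi=0$ and $h=b\nabla\re G$, with $b$ now chosen so that $\int|h|^2=c$. Again $b\leq C\sqrt c\,k^{-1}r^{1-m/2}$ for $k\geq k_0$. With $w=-\ka^{-1}b\re G$ and $V=\ka^{-1}|h|^2e$, the residual in (\ref{tubeest}) vanishes. \done

\subsection{Rapidly decreasing discretization of a measure}

We shall use one tube for each atom of a discrete measure. For the resulting flow to be smooth, both the masses and the positions of the atoms must decrease faster than any power. The next lemma shows that this costs nothing asymptotically.

\begin{lemma}\label{discrete}
Let $\mu$ be a finite positive measure on $[0,\infty)$, and let $0<\eps<1$. There are a constant $L$ and a measure $\tilde\mu=c_0\delta_0+\sum_{j\geq1}c_j\delta_{\tau_j}$, with finitely or infinitely many atoms, such that
\[
0<c_j,\tau_j\leq Le^{-\eps\sqrt{j-1}}\quad(j\geq1),\qquad e^{-4\eps}D^\mu\leq D^{\tilde\mu}\leq D^\mu\quad\hbox{on }(0,\infty).
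\]
If $D^\mu(\ka)/\ka\to\infty$ as $\ka\to0$, then also $D^{\tilde\mu}(\ka)/D^\mu(\ka)\to1$.
\end{lemma}

\proofof Let $|\mu|$ be the total mass, $c_0=\mu(\{0\})$ and $N(\tau)=\mu((0,\tau])$. Choose $L\geq|\mu|$ such that $|\mu|e^2/L^2\leq1-e^{-\eps}$. For $x>0$, let $\lfloor x\rfloor$ be the largest of the numbers $s_n=Le^{-\eps\sqrt n}$, $n\geq0$, that does not exceed $x$, and put $\lfloor0\rfloor=0$. Define
\[
\tilde N(\tau)=\big\lfloor N(\lfloor\tau\rfloor)\big\rfloor .
\]
This is a nondecreasing right-continuous step function with $\tilde N(0+)=0$. Let $\tau_1>\tau_2>\cdots$ be its jump points and $c_j$ its jumps. The $\tau_j$ are distinct members of the sequence $(s_n)$, and so are the values $\tilde N(\tau_j)$. Hence $\tau_j\leq s_{j-1}$ and $c_j\leq\tilde N(\tau_j)\leq s_{j-1}$.

We always have $\tilde N\leq N$. The lower bound
\begin{equation}\label{round}
\tilde N(\tau)\geq e^{-\eta}N(e^{-\eta}\tau)\qquad(0<\tau\leq T)
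\end{equation}
holds with $(\eta,T)=(\eps,L)$. It also holds for every $\eta>0$ with some $T=T(\eta)>0$, because $s_{n+1}/s_n\to1$ and $N(0+)=0$.

Now let $p(\ka,\tau)=2\ka\tau/(\ka^2+\tau^2)^2$. Integration by parts gives
\[
D^\mu(\ka)=\ka+\frac{c_0}\ka+\int_0^\infty N(\tau)\,p(\ka,\tau)\,d\tau ,
\]
and likewise for $\tilde\mu$ and $\tilde N$. Thus $D^{\tilde\mu}\leq D^\mu$. We also have $e^\eta p(\ka,e^\eta s)\geq e^{-2\eta}p(\ka,s)$ and $\int_a^\infty p\,d\tau\leq\ka/a^2$. Substituting $\tau=e^\eta s$ and using (\ref{round}), we obtain
\[
D^{\tilde\mu}(\ka)\geq e^{-3\eta}\Big(D^\mu(\ka)-\frac{|\mu|e^{2\eta}}{T^2}\,\ka\Big).
\]
The choice $(\eta,T)=(\eps,L)$ gives the uniform bound, since $\ka\leq D^\mu(\ka)$. For the last claim, let $\ka\to0$ and then $\eta\to0$. \done

\subsection{The realization theorem}

\begin{theorem}\label{main3}
Let $d\geq3$, let $\mu_1,\dots,\mu_d$ be finite positive measures on $[0,\infty)$, and put
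\[
D_*(\ka)={\rm diag}\big(D^{\mu_1}(\ka),\dots,D^{\mu_d}(\ka)\big).
\]
For every $\eps>0$, there is a flow $u\in C^\infty(\T^d;\R^d)$ such that
\begin{equation}\label{uniform}
e^{-\eps}D_*(\ka)\leq D_u(\ka)\leq e^{\eps}D_*(\ka)\qquad\hbox{for all }\ka>0 .
\end{equation}
If $D^{\mu_i}(\ka)/\ka\to\infty$ as $\ka\to0$ for each $i$, then the flow can be chosen so that, in addition,
\begin{equation}\label{asymptotic}
D_*(\ka)^{-1/2}D_u(\ka)D_*(\ka)^{-1/2}\longrightarrow I\qquad\hbox{as }\ka\to0 .
\end{equation}
\end{theorem}

\proofof By Lemma \ref{discrete}, we may assume that $\mu_i=\sum_{j\geq0}c_{ij}\delta_{\tau_{ij}}$. Here $\tau_{i0}=0$, while for $j\geq1$ the numbers $c_{ij}$ and $\tau_{ij}$ are positive and decrease faster than any power of $j$. The sums may be finite. Put
\[
f_{ij}(\ka)=\frac{c_{ij}\ka}{\ka^2+\tau_{ij}^2},\qquad\hbox{so that}\qquad D^{\mu_i}=\ka+\sum_jf_{ij}.
\]

We first place the tubes. Choose disjoint open intervals $I_1,\dots,I_d$ in $(0,1)$. The cylinders
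\[
\{x\in\T^d;\ x_l\in I_i\hbox{ for all }l\neq i\},\qquad i=1,\dots,d,
\]
are pairwise disjoint, because $d\geq3$. Let $r_j=r_*(j+1)^{-2}$ and $k_j=k_*(j+1)$, where $r_*$ is small and $k_*\geq k_0$ is large. The cross-section of the $i$-th cylinder then contains disjoint balls of radii $3r_j$, with centres $y_{ij}$. Let $H_{ij}$ be the field given by Lemma \ref{tube}, with axis $e_i$, centre $y_{ij}$ and parameters $(k_j,r_j,c_{ij},\tau_{ij})$. By (\ref{smooth}), the series $H=\sum_{i,j}H_{ij}$ converges in every $C^l$. We take $u=\dv H$.

We next build a trial pair, for the time being keeping only finitely many tubes. Fix $\ka>0$ and $\xi\neq0$, and let $w_{ij}$ and $V_{ij}$ be given by Lemma \ref{tube}. In the tube $(i,j)$, denote by $y$ the transverse variable and by $\xi^\perp$ the transverse part of $\xi$. Let $\zeta_{ij}(y)$ be a smooth cutoff function which equals $1$ for $|y-y_{ij}|\leq2r_j$, vanishes for $|y-y_{ij}|\geq3r_j$, and satisfies $|\nabla\zeta_{ij}|\leq C/r_j$. Put $v_{ij}=\zeta_{ij}\,\xi^\perp\cdot(y-y_{ij})$, so that $|\nabla v_{ij}|\leq C|\xi|$. Define
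\[
E=\xi+\sum_{i,j}\nabla(\xi_iw_{ij}-v_{ij}),\qquad J=\ka\xi+\sum_{i,j}\xi_iV_{ij}.
\]
This is a trial pair, and $\xi\cdot\int J=\sum_i\xi_i^2(\ka+\sum_jf_{ij})$. On the support of $H_{ij}$, we have $E=\xi_i(e_i+\nabla w_{ij})$. Consequently,
\[
(\ka I+H)E-J=\sum_{i,j}\Big\{\xi_i\big[\ka\nabla w_{ij}+H_{ij}(e_i+\nabla w_{ij})-V_{ij}\big]-\ka\nabla v_{ij}\Big\}.
\]
The terms of this sum have disjoint supports. By (\ref{tubeest}),
\[
2I_H(E,J)\leq C\sum_i\xi_i^2\Big(\sum_{j\geq1}\frac{f_{ij}(\ka)}{k_j^2}+r_*^{d-1}\ka\Big),
\]
where $C$ depends only on $d$.

Apply (\ref{logest}), and then let the number of tubes tend to infinity, using the continuity in Proposition \ref{rep}. We obtain, for all $\xi\neq0$ and $\ka>0$,
\begin{equation}\label{final}
\Big|\log\frac{\xi\cdot D_u(\ka)\xi}{\xi\cdot D_*(\ka)\xi}\Big|^2\leq C\max_i\ \frac1{D^{\mu_i}(\ka)}\Big(\sum_{j\geq1}\frac{f_{ij}(\ka)}{k_j^2}+r_*^{d-1}\ka\Big).
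\end{equation}
The right side is at most $C(k_*^{-2}+r_*^{d-1})$. This gives (\ref{uniform}) for suitable $k_*$ and $r_*$.

Suppose finally that $D^{\mu_i}(\ka)/\ka\to\infty$ for each $i$. For each fixed $j\geq1$, we have $f_{ij}(\ka)\leq c_{ij}\ka/\tau_{ij}^2=o(D^{\mu_i}(\ka))$. The upper limit of the right side of (\ref{final}) as $\ka\to0$ is therefore at most $Ck_n^{-2}$, for every $n$. So it is zero, and (\ref{asymptotic}) follows. \done

\subsection{Classification of enhancement rates}

We write $\phi\asymp\phi_0$ if each side is bounded by a constant times the other on $(0,1]$. For matrices, the inequalities are those of quadratic forms.

\begin{corollary}\label{rates}
Let $d\geq3$ and $\phi:(0,1]\to(0,\infty)$. The following are equivalent.
\begin{trivlist}
\item {\rm (A)} There is a flow $u$ on $\T^d$ with $D_u\asymp\phi\,I$.
\item {\rm (B)} $\phi\asymp\phi_0$, where $\phi_0(\ka)/\ka$ is nonincreasing and $\ka\phi_0(\ka)$ is nondecreasing.
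\end{trivlist}
\end{corollary}

\proofof The right side of (\ref{stieltjes}) has both monotonicity properties, so (A) implies (B).

Assume (B), and set $q(s)=\sqrt s\,\phi_0(\sqrt s)$ for $s\leq1$ and $q(s)=q(1)$ for $s\geq1$. Then $q$ is nondecreasing and $q(s)/s$ is nonincreasing. Its least concave majorant $\tilde q$ satisfies $q\leq\tilde q\leq2q$; this follows from the bound $q(s)\leq q(s_0)(1+s/s_0)$, valid for all $s,s_0>0$. Being bounded and concave, $\tilde q$ has the form
\[
\tilde q(s)=\tilde q(0+)+\int_{(0,\infty)}\min(1,s/t)\,d\pi(t)
\]
for a finite positive measure $\pi$. Let $\mu$ be the sum of $\tilde q(0+)\delta_0$ and the image of $\pi$ under $t\mapsto\sqrt t$. Since $\min(1,s/t)$ is within a factor two of $s/(s+t)$, we get $D^\mu(\ka)-\ka\asymp\phi_0(\ka)$. Also $\phi_0(\ka)\geq\phi_0(1)\ka$, so $D^\mu\asymp\phi$. Now apply (\ref{uniform}) with $\mu_1=\dots=\mu_d=\mu$. \done

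\subsubsection*{Example 3: Power laws with arbitrary constants}
Let $-1<\alpha<1$ and $c>0$, and take
\[
d\mu=\frac{2c}\pi\cos\Big(\frac{\pi\alpha}2\Big)\,\tau^\alpha\,d\tau\quad\hbox{on }(0,1).
\]
Then $D^\mu(\ka)\sim c\ka^\alpha$ as $\ka\to0$. For each $d\geq3$, Theorem \ref{main3} gives a smooth steady flow with
\[
\lim_{\ka\to0}\ka^{-\alpha}D_u(\ka)=c\,I .
\]
The value $\alpha=-1$ is obtained from $\mu=c\delta_0$. For $\alpha=0$, the effective diffusivity has a finite positive limit, although the flow is integrable.

\subsubsection*{Example 4: A flow without a scaling exponent}
Let $\phi$ be continuous, and alternately proportional to $\ka$ and to $1/\ka$ on intervals whose endpoints tend to zero sufficiently fast. Then $\phi$ satisfies (B). For $d\geq3$, we obtain a smooth steady flow such that, in every direction $\xi\neq0$,
\[
\liminf_{\ka\to0}\frac{\log(\xi\cdot D_u(\ka)\xi)}{\log\ka}=-1,\qquad\limsup_{\ka\to0}\frac{\log(\xi\cdot D_u(\ka)\xi)}{\log\ka}=1 .
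\]

\begin{remark}\rm
The condition $d\geq3$ cannot be removed from Theorem \ref{main3} or Corollary \ref{rates}. In the plane, write $H=\psi R$ and $U=(x_1+w_{e_1},x_2+w_{e_2})$. Alessandrini and Nesi \cite{AN} proved that $\det DU>0$ almost everywhere, for any bounded uniformly elliptic periodic coefficient, symmetric or not. The two fluxes are rotated gradients, and the determinant is a null Lagrangian. Hence $\int\det DU=1$ and
\[
\det D_u(\ka)\leq\det\sigma_H(\ka)=\int(\ka^2+\psi^2)\det DU\leq\ka^2+\|\psi\|_\infty^2 .
\]
No single planar flow therefore has an isotropic rate tending to infinity. This is consistent with Theorem \ref{main1}, where the stream matrices need not remain bounded along the approximating sequence. We do not treat here the inverse problem under a prescribed bound on $\|H\|_\infty$, nor the classification of rates in the plane.
\end{remark}

\end{document}
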